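\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{fact}[equation]{Fact}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak g}\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}\newcommand{\fu}{\mathfrak u}
\newcommand{\fb}{\mathfrak b}\newcommand{\fs}{\mathfrak s}
\newcommand{\bn}{\bar{\mathfrak n}}\newcommand{\bN}{\bar N}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}\newcommand{\D}{\mathcal D}
\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O^{\mathfrak p}}\newcommand{\cG}{\mathcal G}
\newcommand{\IP}[2]{\langle #1,#2\rangle}
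\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ann}{Ann}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Hyperbolicity of intertwining differential operators]
{On the hyperbolicity of intertwining differential operators and total positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every non-zero intertwining differential operator between principal series of a split real group, at any parameter, is hyperbolic on the open Bruhat cell. Its smooth Cauchy problem is well posed, and it has a fundamental solution supported in Lusztig's totally nonnegative semigroup. We compute this fundamental solution and its exact support. More generally, we classify the hyperbolic intertwining differential operators on all real flag manifolds. The answer is given by the $\Theta$-positive structures of Guichard--Wienhard, and for these we also treat overdetermined systems and complexes. The proof rests on Riesz distributions and projective functors on category $\mathcal O$.
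\end{abstract}

\section{Introduction}

Let $G$ be a connected real semisimple Lie group with finite center and $P=MAN$ a parabolic subgroup. Let $E_0,E_1$ be finite-dimensional representations of $P$ on which $A$ acts semisimply, and let $\D$ be an intertwining differential operator between the associated bundles over $G/P$. On the open cell $\bN\subset G/P$ it is a left-invariant operator
\[
\D=R(u)\colon C^\infty(\bN,E_0)\to C^\infty(\bN,E_1),\qquad u\in\U(\bn)\otimes\Hom(E_0,E_1),
\]
where $R$ is right differentiation. Our purpose is to solve $\D f=0$ and $\D f=h$ on $\bN$ for all values of the parameters. For a large class of operators these turn out to be hyperbolic evolution equations, with the totally nonnegative semigroup in the role of the light cone.

Solution spaces of intertwining differential operators are a standard source of small representations; see Binegar--Zierau \cite{BZ} and Kobayashi--{\O}rsted \cite{KoO}. Kable \cite{Ka11} and, in greater generality, Kubo--{\O}rsted \cite{KuO} reduced the $K$-finite solutions to a linear equation on each $K$-type. These equations have been solved for particular operators \cite{Ka12,KuO,KuO2}. In \cite{KuO} the operator $XY+YX$ for $\widetilde{SL}(3,\R)$ yields in this way the representations attached to the minimal orbit, among them Torasso's.

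As partial differential equations, intertwining operators are well understood when $\bN$ is abelian, since they then have constant coefficients. The hyperbolic ones include the operators of M.~Riesz, G{\aa}rding and Gindikin \cite{Ri,Ga,Gi}. For non-abelian $\bN$ they have variable coefficients and characteristics of high and varying multiplicity. They need not even be locally solvable, as the Kohn Laplacian on functions shows \cite{GKS}. Local solvability in second order on two-step groups was analyzed by M\"uller--Ricci \cite{MR}, but we know of no general result on the Cauchy problem.

To state our results, let $\Theta$ be the set of simple weights of $A$ on $\fn_0=\mathrm{Lie}(N)$, and let $\fu_\beta\subset\bn_0$ be the weight space of weight $-\beta$. Following Guichard--Wienhard \cite{GW}, we call $(G,P)$ \emph{positive} if each $\fu_\beta$ ($\beta\in\Theta$) contains an \emph{invariant cone}. This means a non-zero closed convex cone that contains no line and is stable under the identity component of $MA$. For simple $G$ and $P\ne G$ there are four families \cite[Thm.~1.1]{GW}:
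\begin{enumerate}
\item $G$ is split and $P$ is minimal;
\item $G$ is Hermitian of tube type and $G/P$ is the Shilov boundary;
\item $\fg_0=\mathfrak{so}(p+1,p+k)$ with $p,k>1$, and $G/P$ consists of the isotropic flags of dimensions $1,\dots,p$;
\item $G$ has restricted root system $F_4$ and $\Theta$ comes from the two long simple roots.
\end{enumerate}
In the positive case each $\fu_\beta$ is a Euclidean Jordan algebra, with symmetric cone $\Omega_\beta$. Let $S\subset\bN$ be the closed semigroup generated by the sets $\exp\overline{\Omega}_\beta$. In case (1) it is Lusztig's semigroup \cite{Lu}. Let $\psi\colon\bN\to\R$ be the homomorphism whose differential is the Jordan trace on each $\fu_\beta$; it serves as time. The tempered distributions on $\bN$ supported in $S$ form a convolution algebra $\cC\supset\U(\bn)$ with unit $\delta$. Define $\widehat\D\in\Hom(E_0,E_1)$ by $\D(e^{-\psi}v)=e^{-\psi}\widehat\D v$.

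\begin{thm}[Green's homotopies]\label{thm:main}
Let $(G,P)$ be positive. For a finite complex of intertwining differential operators $\D_j=R(u_j)$ from $E_j$ to $E_{j+1}$, the following are equivalent.
\begin{enumerate}
\item[(i)] The finite-dimensional complex $(E_\bullet,\widehat\D_\bullet)$ is exact.
\item[(ii)] The homology of the dual complex of generalized Verma modules has Gelfand--Kirillov dimension less than $\dim\bN$.
\item[(iii)] There are $T_j\in\cC\otimes\Hom(E_j,E_{j-1})$ with $u_{j-1}*T_j+T_{j+1}*u_j=\delta\cdot\mathrm{id}_{E_j}$.
\end{enumerate}
In particular, every non-zero intertwining differential operator between line bundles has a two-sided tempered fundamental solution supported in $S$.
\end{thm}

In the terminology of \cite{Ba,BMS}, condition (iii) expresses Green hyperbolicity. It leads to a description of all smooth solutions on $\bN$. Put $\Sigma=\ker\psi$.

\begin{thm}[Cauchy problem]\label{thm:cauchy}
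Let $(G,P)$ be positive and $\D$ an intertwining differential operator.
\begin{enumerate}
\item[(a)] If $\widehat\D$ is injective, every formal solution of $\D f=0$ along $\Sigma$ is the Taylor series of a unique smooth solution on $\bN$.
\item[(b)] Suppose that $\widehat\D$ is bijective and that $A$ acts on $E_0$ and $E_1$ by scalars. Let $m$ be the order of $\D$ and $\partial_t$ a left-invariant vector field with $\partial_t\psi=1$. Then
\[
f\longmapsto\bigl(\D f,\ f|_\Sigma,\dots,\partial_t^{m-1}f|_\Sigma\bigr)
\]
is a topological isomorphism $C^\infty(\bN,E_0)\to C^\infty(\bN,E_1)\oplus C^\infty(\Sigma,E_0)^m$. If $\psi(n)>0$, the value $f(n)$ depends only on the data near the compact set $nS^{-1}\cap\{\psi\ge0\}$.
\end{enumerate}
\end{thm}

For hyperfunctions, such statements depend only on the principal symbol \cite{BS}. For smooth functions the lower order terms are decisive \cite{IP}, and the intertwining property is essential. For instance, $X^2+[X,Y]$ on the Heisenberg group is homogeneous under dilations and has a hyperbolic principal symbol, yet its Cauchy problem is the ill-posed sideways heat equation.

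Positivity is also necessary. Let $(G,P)$ be arbitrary and let $A$ act on $E_0,E_1$ by scalars. A non-zero $u$ then has an $A$-weight $-\sum m_\beta\beta$ with $m_\beta\in\Z_{\ge0}$. We call $\D=R(u)$ \emph{hyperbolic} if $u$ has a two-sided convolution inverse on whose support some homomorphism $\bN\to\R$ is proper and bounded below.

\begin{thm}[Classification]\label{thm:class}
Such an operator $\D$ is hyperbolic if and only if both of the following hold.
\begin{enumerate}
\item[(a)] $\dim E_0=\dim E_1$, and the dual homomorphism of generalized Verma modules is injective.
\item[(b)] $\fu_\beta$ contains an invariant cone whenever $m_\beta>0$.
\end{enumerate}
A hyperbolic operator with all $m_\beta>0$ exists if and only if $(G,P)$ is positive.
\end{thm}

For split groups everything is explicit. Let $W$ be the Weyl group and $M(\lambda)$ the Verma module of highest weight $\lambda-\rho$. Let $X_\beta$ span $\fu_\beta$, and let $I^\beta_s$ be the distribution $t_+^{s-1}/\Gamma(s)$ placed on the line $\exp(tX_\beta)$. If $\mu=\sigma_{\beta_1}\cdots\sigma_{\beta_l}\lambda$ for simple reflections $\sigma_{\beta_j}$, set
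\begin{equation}\label{eqn:T}
T(\mu,\lambda)=I^{\beta_1}_{-a_1}*\cdots*I^{\beta_l}_{-a_l},\qquad
a_j=\IP{\sigma_{\beta_{j+1}}\cdots\sigma_{\beta_l}\lambda}{\beta_j^\vee}.
\end{equation}
For $v\in W$ let $S_v\subset S$ be Lusztig's cell, of dimension $\ell(v)$.

\begin{thm}[Fundamental solutions and Huygens' principle]\label{thm:split}
Let $G$ be split, $P$ minimal, $\lambda\in\fa^*$ arbitrary and $\mu\in W\lambda$.
\begin{enumerate}
\item[(a)] $T(\mu,\lambda)$ depends only on $(\mu,\lambda)$, and $T(\nu,\mu)*T(\mu,\lambda)=T(\nu,\lambda)$ for $\nu\in W\lambda$.
\item[(b)] If $R(u)$ is dual to an embedding $M(\mu)\subset M(\lambda)$, then $u=c\,T(\mu,\lambda)$ with $c\neq0$, and $c^{-1}T(\lambda,\mu)$ is its fundamental solution in $\cC$.
\item[(c)] The set $\{v\in W: M(\mu)\subset M(v\lambda)\}$ has a least element $v$ in the Bruhat order, and $\supp T(\mu,\lambda)=\overline{S_v}$.
\end{enumerate}
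\end{thm}

For the operator $XY+YX$ of \cite{KuO}, the fundamental solution is $\frac1{2\pi}(z(xy-z))^{-1/2}$ on the totally positive matrices $1+xE_{21}+yE_{32}+zE_{31}$.

Formula \eqref{eqn:T} realizes the complex powers of Malikov--Feigin--Fuchs \cite{MFF}. Feigin--Malikov \cite{FM} realized these by contour integrals acting on multivalued holomorphic functions. With the positive half-line as contour, all of them become invertible elements of one algebra, at every parameter. When all $a_j$ are negative real numbers and the word is reduced for the longest element, independence of the word is Chhaibi's beta--gamma identity \cite[Prop.~2.20]{Ch}.

Our results concern the open cell, to which $K$-finite solutions restrict injectively. We do not determine which solutions on $\bN$ extend to $G/P$, so $K$-type formulas at general parameters are not obtained here.

The paper is organized as follows. Section~\ref{sec:prelim} sets up the algebra $\cC$. In Section~\ref{sec:van} we prove a vanishing theorem on category $\mathcal O$ and deduce Theorem~\ref{thm:main}. Section~\ref{sec:sol} proves Theorem~\ref{thm:cauchy} and describes a $\fg$-module of solutions with its invariant Hermitian form. Theorems~\ref{thm:class} and~\ref{thm:split} are proved in Sections~\ref{sec:class} and~\ref{sec:split}. Section~\ref{sec:SL3} treats $\widetilde{SL}(3,\R)$, and one computation is postponed to Section~\ref{sec:app}.

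\section{Intertwining differential operators and convolution}\label{sec:prelim}

In this section we recall the duality theorem, introduce $\cC$, and let $\fg$ act on modules induced up to $\cC$.

\subsection{Duality theorem}
Real Lie algebras carry the subscript $0$, except for the spaces $\fu_\beta$. Let $L=MA$, let $\theta$ be a Cartan involution preserving $L$, and let $\rho\in\fa^*$ be half the sum of the weights of $\fn$. The set $\Theta$ is a basis of $\fa_0^*$. Coroots $\beta^\vee$ and reflections $\sigma_\beta$ are defined by the Killing form.

The spaces $\fu_\beta$ generate $\bn_0$, and $\bn_0/[\bn_0,\bn_0]\simeq\bigoplus\fu_\beta$. Let $p_\beta\colon\bN\to\fu_\beta$ be the resulting homomorphisms. The \emph{dilations} of $\bN$ are the conjugations by elements of $A$ that act by the same scalar on all $\fu_\beta$. Given Euclidean norms on the $\fu_\beta$, let $|n|$ be the Carnot--Carath\'eodory distance from $e$ to $n$. It is subadditive, homogeneous under dilations, and polynomially comparable with a Euclidean norm. Also $\|p_\beta(n)\|\le|n|$.

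Put $M(E)=\U(\fg)\otimes_{\U(\fp)}E^\vee$. This is a free $\U(\bn)$-module, and
\[
C^\infty(\bN,E)=\Hom_{\U(\bn)}(M(E),C^\infty(\bN)),
\]
where $\U(\bn)$ acts on functions by $R$. By the duality theorem \cite[Thm.~2.9]{KP}, the intertwining differential operators $\D$ correspond bijectively to the $(\fg,P)$-homomorphisms $\varphi_\D\colon M(E_1)\to M(E_0)$, and $\D$ is composition with $\varphi_\D$. For $\lambda\in\fa^*$ we write $M(\lambda)=\U(\fg)\otimes_{\U(\fp)}\C_{\lambda-\rho}$.

Let $\cO$ be the category of finitely generated $\fg$-modules that are locally finite over $\fp$ and semisimple over $\fl$. Its objects are finitely generated over the Noetherian domain $\U(\bn)$. We call $V\in\cO$ \emph{small} if $\mathrm{GKdim}\,V<\dim\bn$. Equivalently, $V$ is a torsion $\U(\bn)$-module.

\subsection{Positive structures}
Until the end of Section~\ref{sec:sol} we assume that $(G,P)$ is positive. The following is read off from the list in the introduction, one simple factor at a time; see \cite{GW}.

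\begin{fact}\label{fact:GW}
\begin{enumerate}
\item The center of $\fl$ is $\fa$.
\item For $\beta\in\Theta$, $2\beta$ is not a weight of $\fn$. The subalgebra $\fs_\beta$ generated by $\fu_\beta$ and $\theta\fu_\beta$ is simple Hermitian of tube type. Thus $\fu_\beta$ is a simple Euclidean Jordan algebra, on which $\fl_0$ acts through the structure algebra.
\item The $\sigma_\beta$ are the simple reflections of a finite reflection group $W_\Theta$. In the four families it is $W$, or of type $A_1$, $B_p$, $G_2$.
\end{enumerate}
\end{fact}

Let $r_\beta$, $d_\beta$, $\det_\beta$ be the rank, dimension and determinant of $\fu_\beta$, and put $\|x\|^2=\tr(x^2)$. The Riesz distributions
\[
I^\beta_s=\Gamma_{\Omega_\beta}(s)^{-1}\,{\det}_\beta(x)^{s-d_\beta/r_\beta}\,1_{\Omega_\beta}(x)\,dx
\]
form an entire family of tempered distributions supported in $\overline\Omega_\beta$. By \cite[Ch.~VII]{FK},
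\begin{equation}\label{eqn:riesz}
I^\beta_s*I^\beta_t=I^\beta_{s+t},\qquad I^\beta_0=\delta,\qquad
I^\beta_{-1}={\det}_\beta(\partial)\delta,\qquad \IP{I^\beta_s}{e^{-\tr}}=1 .
\end{equation}
We push them forward to $\bN$ by the exponential map.

\subsection{The algebra $\cC$}
We have $\|x\|\le\tr x$ on $\overline\Omega_\beta$, and therefore
\begin{equation}\label{eqn:proper}
|n|\le\psi(n)\qquad(n\in S).
\end{equation}
So $|n|+|n'|\le\psi(nn')$ on $S\times S$, and $\IP{T*T'}{f}=\IP{T\otimes T'}{f(nn')}$ makes $\cC$ an associative algebra. It is stable under multiplication by polynomials. We embed $\U(\bn)$ in $\cC$ by $\IP uf=R(u)f(e)$.

By \eqref{eqn:proper}, $T\mapsto\widehat T=\IP{T}{e^{-\psi}}$ is a well-defined character of $\cC$. We denote the corresponding right module by $\C_\psi$. If $\D=R(u)$, then $\widehat\D=\widehat u$.

\subsection{The functor $\cC(\cdot)$}
For a $\fg$-module $V$ put $\cC(V)=\cC\otimes_{\U(\bn)}V$. Given $z\in\U(\fg)$, write $\Ad(n^{-1})z=\sum f_j(n)z_j$ with polynomials $f_j$ on $\bN$, and set
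\begin{equation}\label{eqn:act}
z\cdot(T\otimes v)=\sum_j f_jT\otimes z_jv .
\end{equation}
For finite-dimensional $\fg$-modules $F,F'$ let $H(F,F')=(\Hom(F,F')\otimes\U(\fg))^{\fg}$. Each $b\in H(F,F')$ defines a $\fg$-map $b_V\colon F\otimes V\to F'\otimes V$, natural in $V$.

\begin{lem}\label{lem:functor}
Formula \eqref{eqn:act} makes $\cC(V)$ a $\fg$-module, functorially in $V$, and the following hold.
\begin{enumerate}
\item The algebra $\bn$ acts by left convolution, $v\mapsto\delta\otimes v$ is a $\fg$-map, and $\Ann V$ annihilates $\cC(V)$.
\item Convolution $\cC(\cC(V))\to\cC(V)$ is a $\fg$-map.
\item There are linear isomorphisms $\cC(F\otimes V)\simeq F\otimes\cC(V)$ that carry $\cC(b_V)$ to $b_{\cC(V)}$ for all $b\in H(F,F')$.
\end{enumerate}
\end{lem}

\begin{proof}
The formula defines an action on $\cC\otimes_\C V$, because $\Ad(n^{-1})$ is multiplicative. For $X\in\bn$ and a polynomial $f$,
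\begin{equation}\label{eqn:leib}
f\cdot(T*X)=(fT)*X+(R(X)f)\,T .
\end{equation}
Also $R(X)\Ad(n^{-1})z=-[X,\Ad(n^{-1})z]$. Hence in $\cC(V)$
\[
z\cdot(T*X\otimes v)=\sum f_jT\otimes(Xz_j-[X,z_j])v=z\cdot(T\otimes Xv),
\]
so the action descends.

For (1), the right-invariant vector field defined by $X$ is $R(\Ad(n^{-1})X)$, and $\Ann V$ is $\Ad$-stable. Statement (2) follows from $\Ad((nn')^{-1})=\Ad(n'^{-1})\Ad(n^{-1})$.

For (3), let $e\in F$, write $ne=\sum g_k(n)e_k$, and send $T\otimes e\otimes v$ to $\sum e_k\otimes g_kT\otimes v$. This is well defined by \eqref{eqn:leib}, since $R(X)(ne)=nXe$. The same formula with $n^{-1}$ gives the inverse. If $b=\sum A_i\otimes z_i$, the asserted compatibility is the identity $\sum nA_i\otimes z_i=\sum A_in\otimes\Ad(n^{-1})z_i$, which expresses the invariance of $b$.
\end{proof}

We write $\cC(\lambda)$ for $\cC(M(\lambda))$. As a vector space it is $\cC$, and it contains $M(\lambda)$. We call $T\in\cC(\lambda)$ \emph{singular with parameter $\mu$} if $\fn$ annihilates $T$ and $\fl$ acts on $T$ by $\mu-\rho$. Such a vector defines a map $M(\mu)\to\cC(\lambda)$. By Lemma~\ref{lem:functor}(2),
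\begin{equation}\label{eqn:gmap}
\cC(\mu)\to\cC(\lambda),\qquad T'\mapsto T'*T
\end{equation}
is then a $\fg$-map.

\section{Riesz distributions and category $\mathcal O$}\label{sec:van}

The goal of this section is to show that $\cC\otimes_{\U(\bn)}(\cdot)$ and all its derived functors vanish on small modules.

\subsection{Rank one intertwiners}

\begin{prop}\label{prop:rank1}
For $\lambda\in\fa^*$, $\beta\in\Theta$ and $s=-\IP{\lambda}{\beta^\vee}/r_\beta$, the vector $I^\beta_s\in\cC(\lambda)$ is singular with parameter $\sigma_\beta\lambda$.
\end{prop}

The proof is a computation, given in Section~\ref{sec:app}. By \eqref{eqn:riesz}, $I^\beta_s$ is invertible for every $s$. So \eqref{eqn:gmap} gives the following, with no exceptional parameters.

\begin{cor}\label{cor:iso}
For all $\lambda\in\fa^*$ and $w\in W_\Theta$ we have $\cC(w\lambda)\simeq\cC(\lambda)$ as $\fg$-modules.
\end{cor}

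\subsection{The vanishing theorem}
Fix a Borel subalgebra of $\fp$ and a Cartan subalgebra of it lying in $\fl$. We use three standard results.

\begin{fact}\label{fact:O}
\begin{enumerate}
\item \cite[Kap.~10]{Ja} For $V\in\cO$ we have $\mathrm{GKdim}\,\U(\fg)/\Ann V=2\,\mathrm{GKdim}\,V$. So an object of $\cO$ killed by the annihilator of a small module is small.
\item \cite{BG}, \cite[Kap.~6]{Ja} Let $\widetilde M$ be an ordinary Verma module whose shifted highest weight has strictly dominant real part. Then $\widetilde M$ is projective in $\mathcal O$. Every object of $\mathcal O$ whose weights are congruent to those of $\widetilde M$ modulo the weight lattice is a quotient of some $F\otimes\widetilde M$. Every $\fg$-map $F\otimes\widetilde M\to F'\otimes\widetilde M$ has the form $b_{\widetilde M}$ with $b\in H(F,F')$.
\item \cite[Thm.~9.12]{Hu} $M(\lambda)$ is simple if $\re\IP{\lambda}{\beta^\vee}$ is sufficiently negative for all $\beta\in\Theta$.
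\end{enumerate}
\end{fact}

\begin{thm}\label{thm:van}
If $V\in\cO$ is small, then $\Tor_i^{\U(\bn)}(\cC,V)=0$ for all $i\ge0$.
\end{thm}

\begin{proof}
We use induction on $i$. Assume that $\Tor_p(\cC,V')=0$ for all small $V'$ and all $p<i$. We may suppose that the weights of $V$ lie in one coset of the weight lattice.

\emph{Step 1: choice of parameters.} The weights of $V$ are integral for $[\fl,\fl]$. By Fact~\ref{fact:GW}(1), the $\lambda\in\fa^*$ with $\lambda-\rho$ in the given coset therefore form a translate of a lattice that spans $\fa_0^*$. Choose such a $\lambda$ with all $\re\IP{\lambda}{\beta^\vee}$ large. Let $w_0$ be the longest element of $W_\Theta$, and put
\[
M^+=M(\lambda),\qquad M^-=M(w_0\lambda),\qquad \mathcal J=\Ann M^+.
\]
Then $M^-$ is simple, and $M^+$ is the largest quotient in $\cO$ of a Verma module $\widetilde M$ as in Fact~\ref{fact:O}(2). By Corollary~\ref{cor:iso}, $\cC(M^+)\simeq\cC(M^-)$. By Lemma~\ref{lem:functor}(1), $\mathcal J$ kills this module and its submodule $M^-$.

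\emph{Step 2: a resolution that can be transported.} By Fact~\ref{fact:O}(2), the modules $F\otimes M^+$ are projective in $\cO$, and $V$ has a resolution $F_\bullet\otimes M^+\to V$. A $\fg$-map $F\otimes M^+\to F'\otimes M^+$ lifts to $F\otimes\widetilde M\to F'\otimes\widetilde M$, so it equals $b_{M^+}$ for some $b\in H(F,F')$. This $b$ is unique modulo $\Hom(F,F')\otimes\mathcal J$.

Consequently, for any $\fg$-module $Y$ killed by $\mathcal J$, the rule $b_{M^+}\mapsto b_Y$ is well defined and respects sums and compositions. In particular we obtain a complex $Q_\bullet(Y)=F_\bullet\otimes Y$.

The modules $F\otimes M^\pm$ are free over $\U(\bn)$. Using Lemma~\ref{lem:functor}(3) twice, we get
\begin{equation}\label{eqn:chain}
\begin{aligned}
\Tor_i(\cC,V)&=H_i\,\cC(Q_\bullet(M^+))\simeq H_i\,Q_\bullet(\cC(M^+))\\
&\simeq H_i\,Q_\bullet(\cC(M^-))\simeq H_i\,\cC(Q_\bullet(M^-)).
\end{aligned}
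\end{equation}

\emph{Step 3: $\Ann V$ kills the homology of $Q_\bullet(Y)$.} Let $F\subset\Ann V$ be a finite-dimensional $\mathrm{ad}$-stable subspace. The action map $F\otimes Q_\bullet(Y)\to Q_\bullet(Y)$ is a chain map. In degree $j$ it is given by an element of $H(F\otimes F_j,F_j)$ that does not depend on $Y$.

For $Y=M^+$ it maps a complex of projectives to a resolution of $V$, and it induces the zero map $F\otimes V\to V$. So it is null-homotopic through $\fg$-maps. By Step~2 the homotopy transports to every $Y$. Hence $F$ acts by zero on the homology of $Q_\bullet(Y)$. Since $\Ann V$ is the union of such subspaces, the claim follows.

\emph{Step 4: conclusion.} By Step~3 and Fact~\ref{fact:O}(1), the modules $H_q=H_q\,Q_\bullet(M^-)$ are small. Moreover $H_0=0$. Otherwise the surjection $F_0\otimes M^-\to H_0$ would give a non-zero map from $M^-$ to the small module $F_0^\vee\otimes H_0$. This is impossible, since $M^-$ is simple and not small.

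Consider the spectral sequence
\[
\Tor_p(\cC,H_q)\Longrightarrow H_{p+q}\,\cC(Q_\bullet(M^-)).
\]
In total degree $i$, the term with $q=0$ vanishes because $H_0=0$. The other terms have $p<i$ and vanish by induction. Now \eqref{eqn:chain} gives $\Tor_i(\cC,V)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{lem}\label{lem:small}
Let $V\in\cO$. If $V$ is small, then $\Tor_i^{\U(\bn)}(\C_\psi,V)=0$ for all $i$. If $V$ is not small, then $\C_\psi\otimes_{\U(\bn)}V\neq0$.
\end{lem}

\begin{proof}
Let $V$ be small. By Theorem~\ref{thm:van}, $\cC(\cdot)$ turns a free $\U(\bn)$-resolution of $V$ into an exact complex of free $\cC$-modules. This complex ends in degree $0$, so it splits. It therefore stays exact after applying $\C_\psi\otimes_\cC(\cdot)$.

Suppose that $V$ is not small. Then $V$ has a non-zero map to the skew field of fractions of $\U(\bn)$. After clearing denominators, $V$ maps onto a non-zero left ideal $\mathcal I$ of $\U(\bn)$. Let $\mathfrak m$ be the kernel of $u\mapsto\widehat u$ on $\U(\bn)$. If $V=\mathfrak mV$, then $\mathcal I\subset\bigcap_k\mathfrak m^k$. But the automorphism $X\mapsto X+\widehat X$ carries $\mathfrak m$ to the augmentation ideal. The $k$-th power of that ideal lies in degrees $\ge k$ for the dilations. So $\bigcap_k\mathfrak m^k=0$, a contradiction.
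\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M_\bullet=M(E_\bullet)$. Condition (i) says that $\C_\psi\otimes_{\U(\bn)}M_\bullet$ is exact. Condition (iii) says that $\cC(M_\bullet)$ is a contractible complex of left $\cC$-modules.

If (ii) holds, then $\cC(M_\bullet)$ is exact by Theorem~\ref{thm:van} and the spectral sequence used above. A bounded exact complex of free modules is contractible, so (iii) holds. Applying $T\mapsto\widehat T$ to (iii) gives (i).

If (ii) fails, let $q$ be the least degree in which $H_q(M_\bullet)$ is not small. By Lemma~\ref{lem:small} and the spectral sequence for $\C_\psi$,
\[
H_q(\C_\psi\otimes M_\bullet)=\C_\psi\otimes H_q(M_\bullet)\ne0 .
\]
So (i) fails.

For a single operator, (ii) means that $\varphi_\D$ is injective and $\dim E_0=\dim E_1$. This holds for every non-zero operator between line bundles, because $\U(\bn)$ is a domain.
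\end{proof}

This proof uses only that $M_\bullet$ is a bounded complex in $\cO$ of free $\U(\bn)$-modules.

\section{The solution spaces}\label{sec:sol}

We now let $\cC$ act on functions. Replacing every $\Omega_\beta$ by $-\Omega_\beta$ replaces $S$ by $S^{-1}$ and $\psi$ by $-\psi$. Call the two resulting algebras $\cC^+=\cC$ and $\cC^-$. Smallness does not depend on this sign, so Section~\ref{sec:van} applies to both.

Let $\cF^\pm$ be the space of smooth functions on whose support $\pm\psi$ is bounded above. By \eqref{eqn:proper}, the formula $R(T)f(n)=\IP{T}{f(n\,\cdot)}$ makes $\cF^\pm$ a left $\cC^\pm$-module, and
\[
\supp R(T)f\subset(\supp f)\,S^{\mp1}.
\]
The same holds for distributions. The functions supported in $\{\pm\psi\le0\}$ form a submodule $\cF_0^\pm$.

\subsection{The Cauchy problem}

\begin{proof}[Proof of Theorem \ref{thm:cauchy}]
Let $\mathcal T$ be the space of Taylor series along $\Sigma$. The functions that are flat along $\Sigma$ form the space $\cF_0^+\oplus\cF_0^-$. Borel's theorem gives an exact sequence of $\U(\bn)$-modules
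\begin{equation}\label{eqn:borel}
0\to\cF_0^+\oplus\cF_0^-\to C^\infty(\bN)\to\mathcal T\to0 .
\end{equation}

(a) Let $V=\operatorname{coker}\varphi_\D$. Injectivity of $\widehat\D$ means $\C_\psi\otimes V=0$, so $V$ is small by Lemma~\ref{lem:small}. As in the proof of that lemma, $\cC^\pm(\cdot)$ turns a free resolution of $V$ into a split exact complex. Hence $\Ext^i_{\U(\bn)}(V,\cF_0^\pm)=0$ for all $i$. By \eqref{eqn:borel},
\[
\Hom_{\U(\bn)}(V,C^\infty(\bN))\simeq\Hom_{\U(\bn)}(V,\mathcal T).
\]
The two sides are the smooth and the formal solutions.

(b) The element $u$ is homogeneous under dilations, of degree $m'$ say. So $\D$ has order at most $m'$, and $\D(e^{-\tau\psi}v)=\tau^{m'}e^{-\tau\psi}\widehat\D v$. It follows that $m=m'$ and that the coefficient of $\partial_t^m$ in $\D$ is the invertible matrix $(-1)^m\widehat\D$. The map in (b) is therefore bijective on Taylor series.

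By Theorem~\ref{thm:main}, $u$ has inverses $T^\pm$ over $\cC^\pm$. So $\D$ is bijective on flat functions, and \eqref{eqn:borel} shows that the map in (b) is bijective. Its inverse is continuous by the open mapping theorem.

Finally, $1_{\psi>0}f=R(T^-)\D(1_{\psi>0}f)$. Here $\D(1_{\psi>0}f)$ is $1_{\psi>0}\D f$ plus a distribution on $\Sigma$ that is determined locally by the Cauchy data. This gives the domain of dependence.
\end{proof}

\subsection{The $\fg$-module of spatially compact solutions}
Let $\widehat\D$ be bijective. Let $\mathcal{S}ol_{\mathrm{sc}}(\D)$ be the space of smooth solutions supported in $C\cdot(S\cup S^{-1})$ for some compact $C\subset\bN$. Put $\cG^\pm=R(T^\pm)$ and $\cG=\cG^+-\cG^-$. The argument below is the usual one for Green-hyperbolic operators \cite{Ba}.

\begin{prop}\label{prop:sc}
The map $\cG$ induces an isomorphism of $\fg$-modules
\[
C_c^\infty(\bN,E_1)/\D\,C_c^\infty(\bN,E_0)\simeq\mathcal{S}ol_{\mathrm{sc}}(\D).
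\]
Suppose that $\D$ is formally self-adjoint for a non-degenerate $\fg_0$-invariant $L^2$-pairing $(\cdot,\cdot)$ between the two bundles. Then $(\cG h,\cG h')\mapsto\sqrt{-1}\,(h,\cG h')$ is a non-degenerate $\fg_0$-invariant Hermitian form on $\mathcal{S}ol_{\mathrm{sc}}(\D)$.
\end{prop}

\begin{proof}
The operator $\cG^\pm$ inverts $\D$ on the $\fg$-stable space of sections with components in $\cF^\pm$. So it commutes with $\fg$, and $\cG\D=0=\D\cG$ on compactly supported sections.

If $\cG h=0$, then $\cG^+h=\cG^-h$ has compact support by \eqref{eqn:proper}, and $h=\D\cG^+h$. Given $f\in\mathcal{S}ol_{\mathrm{sc}}(\D)$, choose a smooth function $\chi$ on $\R$ equal to $1$ near $-\infty$ and to $0$ near $+\infty$. Then $h=\D(\chi(\psi)f)$ has compact support. Moreover $\cG^+h=\chi(\psi)f$ and $\cG^-h=(\chi(\psi)-1)f$, so $\cG h=f$.

In the self-adjoint case, $(h,\cG^\pm h')=(\D\cG^\mp h,\cG^\pm h')=(\cG^\mp h,h')$, because the supports meet in a compact set. So $\cG$ is skew-adjoint, and the assertions on the form follow.
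\end{proof}

This form is indefinite when $\D$ has real coefficients. It should not be confused with the unitary structures asked for in \cite{KuO}.

\section{Classification of hyperbolic operators}\label{sec:class}

In this section $(G,P)$ is arbitrary.

\begin{proof}[Proof of Theorem \ref{thm:class}]
\emph{Necessity.} Let $T$ be an inverse of $u$, and let $\psi\colon\bN\to\R$ be a homomorphism that is proper and bounded below on $Z=\supp T$. Call closed sets with this property \emph{admissible}. Distributions with admissible support form an associative convolution algebra. So $T$ is the only inverse of $u$ with admissible support, and $\varphi_\D$ is injective. Pushing forward by $\psi$ gives mutually inverse matrices over a commutative ring, so $\dim E_0=\dim E_1$. This proves (a).

The element $u$ is fixed by $L$, acting by conjugation on $\bN$ and naturally on $\Hom(E_0,E_1)$. By uniqueness, $lZl^{-1}=Z$ whenever $l\in L$ and $lZl^{-1}$ is admissible. This applies to dilations. Hence $\psi>0$ on $Z\setminus\{e\}$, and by compactness there is $c>0$ with
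\[
\psi(n)\ge c|n|\qquad(n\in Z).
\]
For $l$ near the identity we have $|\psi(lnl^{-1})-\psi(n)|\le\frac c2|n|$, so $lZl^{-1}$ is admissible. Therefore $Z$ is stable under the identity component of $L$.

Write $\psi=\sum\psi_\gamma\circ p_\gamma$ and fix $\beta$ with $m_\beta>0$. Let $a_t\in A$ act by $1$ on $\fu_\beta$ and by $t$ on the other $\fu_\gamma$. For $n\in Z$,
\[
\psi(a_tna_t^{-1})\ge c|a_tna_t^{-1}|\ge c\|p_\beta(n)\|.
\]
Letting $t\to0$ gives $\psi_\beta(x)\ge c\|x\|$ on $p_\beta(Z)$. So the closed convex cone generated by $p_\beta(Z)$ contains no line. It is stable under the identity component of $L$.

It remains to show that this cone is non-zero. Otherwise $\psi'=\psi-\psi_\beta\circ p_\beta$ agrees with $\psi$ on $Z$, and so $\psi'_*u*\psi'_*T=\delta\cdot\mathrm{id}$. But $\psi'_*u=0$, since $m_\beta>0$ and $d\psi'$ vanishes on every weight space involving $\beta$. This contradiction proves (b).

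\emph{Sufficiency.} Let $\Theta'=\{\beta:m_\beta>0\}$. Let $\fg_0'$ be the derived algebra of the Levi subalgebra generated by $\fl_0$ and the spaces $\fu_\beta,\theta\fu_\beta$ with $\beta\in\Theta'$. Put $\fp'=\fp\cap\fg'$. The opposite nilradical $\bn'$ is generated by the $\fu_\beta$ with $\beta\in\Theta'$, so this pair is positive by (b).

The entries of $u$ lie in $\U(\bn')$. Hence $\varphi_\D$ restricts to a $\fg'$-map
\[
\U(\fg')\otimes_{\U(\fp')}E_1^\vee\to\U(\fg')\otimes_{\U(\fp')}E_0^\vee,
\]
given by the same matrix. By (a) it is an injection of free modules of equal rank. Theorem~\ref{thm:main} for $(\fg',\fp')$ gives an inverse of $u$ supported in the semigroup of that pair. The homomorphism $\sum_{\beta\in\Theta'}\tr\circ\,p_\beta$ is proper and non-negative there.

\emph{Existence.} Let $(G,P)$ be positive and $\Theta=\{\beta_1,\dots,\beta_k\}$. Choose $\lambda$ with $\IP{\lambda-\sum_{i<j}r_{\beta_i}\beta_i}{\beta_j^\vee}=r_{\beta_j}$ for all $j$. By Proposition~\ref{prop:rank1} and \eqref{eqn:gmap}, the non-zero element
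\[
I^{\beta_k}_{-1}*\cdots*I^{\beta_1}_{-1}\in\U(\bn)
\]
is a singular vector of $M(\lambda)$. A singular vector with a given parameter in $M(\lambda)$ is unique up to scalar \cite[Thm.~1.1]{Le}, so $M$ acts on it by a character. It thus defines an intertwining operator between line bundles. This operator is hyperbolic and has $m_\beta=r_\beta>0$.
\end{proof}

\section{The case of split groups}\label{sec:split}

Let $G$ be split and $P=B$ minimal. Then $r_\beta=d_\beta=1$ and $W_\Theta=W$. An operator between two principal series has the form $R(u)\otimes\iota$, where $u$ is a singular vector of a Verma module and $\iota$ is a map between the fibers. If the operator is non-zero, then $\iota$ is bijective by Schur's lemma for $M$. So it suffices to treat scalar $u$, even when $G$ is not linear.

\subsection{Uniqueness of singular vectors}
The next proof adapts an idea from Kostant's theory of Whittaker modules \cite{Ko}.

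\begin{lem}\label{lem:uniq}
If $T\in\cC(\lambda)$ is singular and $\widehat T=0$, then $T=0$.
\end{lem}

\begin{proof}
For $Y\in\fb$, formula \eqref{eqn:act} gives $\IP{Y\cdot T}{f}=\IP{T}{Y^\sharp f}$, where
\[
Y^\sharp=R\bigl((\Ad(n^{-1})Y)_{\bn}\bigr)+(\lambda-\rho)\bigl((\Ad(n^{-1})Y)_{\fa}\bigr).
\]
Let $e_\psi\in\fn$ be the principal nilpotent element with $\kappa(e_\psi,\cdot)=d\psi$ on $\bn$, where $\kappa$ is the Killing form. Put $f_Y(n)=\kappa(e_\psi,\Ad(n^{-1})Y)$. Grade $\C[\bN]$ by the dilations. If $Y$ has height $j$ and $p$ has degree $k$, then $f_Y$ has degree $j+1$ and
\begin{equation}\label{eqn:lead}
Y^\sharp(pe^{-\psi})=(-f_Yp+q)e^{-\psi},
\end{equation}
with $q$ homogeneous of degree $k+j$.

The differential of $f_Y$ at the identity is $X\mapsto-\kappa([e_\psi,X],Y)$. If this vanishes at $X\in\bn$ for all $Y\in\fb$, then $[e_\psi,X]\in\fn\cap(\fa+\bn)=0$. Since the centralizer of $e_\psi$ lies in $\fn$, we get $X=0$. So the differentials of the homogeneous polynomials $f_Y$ span the cotangent space, and the $f_Y$ generate $\C[\bN]$. By \eqref{eqn:lead} and induction on the degree, the functions $Y_1^\sharp\cdots Y_k^\sharp e^{-\psi}$ span $\C[\bN]e^{-\psi}$.

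As $T$ is a $\fb$-eigenvector with $\widehat T=0$, it follows that $\IP{T}{p\,\psi^ke^{-\psi}}=0$ for all polynomials $p$ and all $k$. Thus the Laplace transform of $\psi_*(pT)$ vanishes to infinite order at $1$, and $\psi_*(pT)=0$. For $\chi\in C_c^\infty(\R)$, the compactly supported distribution $\chi(\psi)T$ therefore kills all polynomials. Hence $T=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}\textup{(a), (b)}]
By Proposition~\ref{prop:rank1} and \eqref{eqn:gmap}, the product \eqref{eqn:T} is singular in $\cC(\lambda)$ with parameter $\mu$. Its value under $T\mapsto\widehat T$ is $1$. By Lemma~\ref{lem:uniq} these two properties determine it, which gives (a). In particular $T(\lambda,\lambda)=\delta$.

In (b), the vector $u-\widehat u\,T(\mu,\lambda)$ is singular and hence zero, again by Lemma~\ref{lem:uniq}. As $u\ne0$, we have $\widehat u\neq0$. The formula for the inverse follows from (a).
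\end{proof}

\subsection{The support}
Let $C_v=BvB/B$. For a reduced word $v=\sigma_{\beta_1}\cdots\sigma_{\beta_l}$ one has \cite{Lu}
\[
S_v=S\cap C_v=\{\exp(t_1X_{\beta_1})\cdots\exp(t_lX_{\beta_l}):t_j>0\},\qquad
\overline{S_v}=\bigcup_{v'\le v}S_{v'} .
\]
The following lemma is an application of Bruhat's method.

\begin{lem}\label{lem:bruhat}
Let $T\in\cC(\lambda)$ be singular with parameter $\mu$. Let $v$ be maximal among the elements of $W$ for which $C_v$ meets $\supp T$. Then $M(\mu)\subset M(v\lambda)$ and $S_v\subset\supp T$.
\end{lem}

\begin{proof}
Let $\mathcal L$ be the line bundle on $G/B$ whose sections satisfy $f(gman)=a^{\lambda-\rho}f(g)$. By \eqref{eqn:act}, $\cC(\lambda)$ is a $\fg$-submodule of the dual of $C_c^\infty(\bN,\mathcal L)$, with the action induced by left translation. Since $\fn T=0$, the support of $T$ is stable under the local flows of $\fn_0$. These are transitive on $C_v$, so the support meets $\bN\cap C_v$ in an open and closed set. As $S_v$ is connected and meets the support, $S_v\subset\supp T$.

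Take $x\in S_v$. By maximality, $T$ is supported in $C_v$ near $x$. Translate the germ of $T$ at $x$ by an element of $N$ that takes $x$ to $vB$. We obtain a non-zero germ $T'$ at $vB$. It is supported in $C_v$, killed by $\fn$, and of weight $\mu-\rho$.

Let $N_1=N\cap v\bN v^{-1}$ and $N_2=\bN\cap v\bN v^{-1}$. Use the chart $(n_1,n_2)\mapsto n_1n_2\dot vB$, with $\mathcal L$ trivialized by $n_1n_2\dot v$. In this chart $C_v=\{n_2=e\}$, and $\fg$ acts by differential operators with polynomial coefficients. So the space of distributions
\[
\mathcal H_v=\C[N_1]\,dn_1\otimes\U(\fn_2)
\]
is a $\fg$-module. Since $T'$ is killed by $\fn_1$, it is the germ of an element of $dn_1\otimes\U(\fn_2)$. Hence $\mathcal H_v$ contains a non-zero highest weight vector of weight $\mu-\rho$.

The roots of $\fn_1$ sum to $\rho-v\rho$. So $dn_1\otimes\delta$ has weight $v(\lambda-\rho)-(\rho-v\rho)=v\lambda-\rho$. The coordinates on $N_1$ and the root vectors of $\fn_2$ together have each negative root as a weight exactly once. Thus $\mathcal H_v$ has the character of $M(v\lambda)$, and therefore the same simple subquotients. It follows that the simple quotient of $M(\mu)$ occurs in $M(v\lambda)$. By the Bernstein--Gelfand--Gelfand theorem \cite[Thm.~5.1]{Hu}, $M(\mu)\subset M(v\lambda)$.
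\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}\textup{(c)}]
Let $T=T(\mu,\lambda)$, and suppose that $M(\mu)\subset M(v'\lambda)$. We have $T=T(\mu,v'\lambda)*T(v'\lambda,\lambda)$. The first factor is supported at $e$ by (b). The second is supported in $\overline{S_{v'}}$, by \eqref{eqn:T} for a reduced word of $v'$. Hence $\supp T\subset\overline{S_{v'}}$.

Now take $v$ as in Lemma~\ref{lem:bruhat}. It belongs to the set in (c). By the preceding paragraph, $v\le v'$ for every $v'$ in that set. Taking $v'=v$ gives $S_v\subset\supp T\subset\overline{S_v}$.
\end{proof}

\subsection{Recipe for the fundamental solution}\label{subsec:recipe}
Let $R(u)$ be dual to $M(\mu)\subset M(\lambda)$.

\smallskip\noindent\textsf{Step F1:} Compute $\widehat u$ by substituting $-1$ for each $X_\beta$.

\smallskip\noindent\textsf{Step F2:} Choose any word carrying $\mu$ to $\lambda$, and form $\widehat u^{-1}T(\lambda,\mu)$ by \eqref{eqn:T}.

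\smallskip\noindent\textsf{Step F3:} Find the least $v$ with $M(\lambda)\subset M(v\mu)$. The support is $\overline{S_v}$.

\smallskip
Thus Huygens' principle holds, in the sense that the support lies in the boundary of $S$, exactly when this $v$ is not the longest element.

\section{Application to $\widetilde{SL}(3,\R)$}\label{sec:SL3}

Let $X=E_{21}$ and $Y=E_{32}$, of weights $-\alpha$ and $-\beta$. Write $n=1+xE_{21}+yE_{32}+zE_{31}$. Then
\[
R(X)=\partial_x+y\partial_z,\qquad R(Y)=\partial_y,\qquad\psi=x+y,\qquad
S=\{x,y\ge0,\ 0\le z\le xy\}.
\]
For $a\in\C$ define $\lambda$ by $\IP\lambda{\alpha^\vee}=1-a$ and $\IP\lambda{\beta^\vee}=a$. A direct check shows that
\[
u_a=aXY+(1-a)YX
\]
is singular in $M(\lambda)$ with parameter $\mu=\lambda-\alpha-\beta$, and $\widehat u_a=1$. These are the Heisenberg ultrahyperbolic operators of \cite{Ka12,KuO2}. The second-order operator of \cite{KuO} is $2u_{1/2}$.

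\begin{prop}
The fundamental solution of $R(u_a)$ in $\cC$ is $I^\alpha_{1-a}*I^\beta_1*I^\alpha_a$. For $0<\re a<1$ it is the function
\[
\frac{\sin\pi a}{\pi}\;z^{a-1}(xy-z)^{-a}\,1_S .
\]
Its support is $S$ for $a\notin\Z$. It is $S\cap\{z=xy\}$ for $a\in\Z_{\ge1}$, and $S\cap\{z=0\}$ for $a\in\Z_{\le0}$.
\end{prop}

\begin{proof}
We have $\IP\mu{\alpha^\vee}=-a$ and $\IP\mu{\beta^\vee}=a-1$. The word $\sigma_\alpha\sigma_\beta\sigma_\alpha$ in Step~F2 gives the first claim.

The product $\exp(t_1X)\exp(t_2Y)\exp(t_3X)$ has coordinates $(t_1+t_3,\,t_2,\,t_2t_3)$, with Jacobian $t_2$ up to sign. This gives the density. By analytic continuation the same formula holds in the interior of $S$ for all $a$, and it is non-zero there for $a\notin\Z$.

For $a\in\Z$, one of the outer factors is supported at $e$. So the support lies in the stated two-dimensional closed cell. It is not a smaller closed cell, because the push-forward to the $(x,y)$-plane is the characteristic function of the positive quadrant.
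\end{proof}

By Theorem~\ref{thm:cauchy}, the smooth solutions of $R(u_a)f=0$ on the Heisenberg group are freely parametrized by two smooth functions on the plane $x+y=0$, for every $a\in\C$.

\section{Appendix}\label{sec:app}

It remains to carry out the rank one computation. It is a form of the classical covariance of Riesz distributions.

\begin{proof}[Proof of Proposition \ref{prop:rank1}]
We drop the index $\beta$ from $\fu,r,d,\det$. Extend elements of $\fa^*$ by zero on $[\fl,\fl]$. Both sides of the required identities are entire in $\lambda$, so we may assume that $\re s$ is large. We may then replace $I^\beta_s$ by $T=\det^{c}1_\Omega\,dx$, where $c=s-d/r$.

Since $T$ lives on $\exp\fu$, only $\Ad(\exp(-x))$ with $x\in\fu$ enters \eqref{eqn:act}. As $\fu$ is abelian, a term of $\Ad(\exp(-x))Y$ with values in $\fu$ is a vector field $\xi$ on $\fu$, and it contributes $-\mathrm{div}(\xi T)$.

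For $Z\in\fl$, the vector field $x\mapsto[Z,x]$ has divergence $-d\beta(Z)$, and it multiplies $\det$ by $-r\beta(Z)$. Indeed, both factors are characters of $\fl=\fa\oplus[\fl,\fl]$, so it suffices to check this on $\fa$. Since $\Ad(\exp(-x))Z=Z+[Z,x]$,
\[
Z\cdot T=\bigl(\lambda-\rho+(cr+d)\beta\bigr)(Z)\,T=(\sigma_\beta\lambda-\rho)(Z)\,T .
\]

Write $\fn=\theta\fu_\C\oplus\fn_\beta$, where $\fn_\beta$ is the sum of the other weight spaces. It is stable under $\fs_\beta$, so $\fn_\beta$ kills $T$. Also, $\beta^\vee\in\fs_\beta$ has trace zero on $\fn_\beta$, which gives $\IP\rho{\beta^\vee}=d$.

Finally let $Y\in\theta\fu$, and put $Z_x=[Y,x]\in\fl$. Then
\[
\Ad(\exp(-x))Y=Y+Z_x+\xi(x),\qquad \xi(x)=\tfrac12[Z_x,x].
\]
We have $\xi\det=-\frac r2\beta(Z_x)\det$. Since $[Z_y,x]=[Z_x,y]$, the derivative of $\xi$ at $x$ is $\mathrm{ad}\,Z_x$. So $\mathrm{div}\,\xi=-d\beta(Z_x)$.

The element $Z_x$ is orthogonal to $\ker\beta\subset\fa$ for the Killing form. Its $\fa$-component is therefore $\frac12\beta(Z_x)\beta^\vee$. Adding the three contributions,
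\[
Y\cdot T=\Bigl(\tfrac12\bigl(\IP\lambda{\beta^\vee}-d\bigr)+\tfrac12cr+d\Bigr)\beta(Z_x)\,T
=\tfrac12\bigl(\IP\lambda{\beta^\vee}+sr\bigr)\beta(Z_x)\,T=0 .\qedhere
\]
\end{proof}

\end{document}
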